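# Indecomposable non-Einstein nilradicals from a path and a square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jablonski proved that indecomposable two-step nilpotent Lie algebras without nilsoliton metrics exist in a wide range of types, and that they come in large families. We give a short proof, with a larger range of types and larger families. It uses no geometric invariant theory. Nonexistence of a nilsoliton, indecomposability and the count of moduli all come from reading the diagonal of a matrix in one basis.

## 1. Introduction

All Lie algebras are real. A two-step nilpotent Lie algebra $\mathfrak n$ has *type* $(p,q)$ if $[\mathfrak n,\mathfrak n]$ has dimension $p$ and codimension $q$. It is *indecomposable* if it is not a direct sum of two nonzero ideals.

An inner product on $\mathfrak n$ is a *nilsoliton* if its Ricci operator has the form $\operatorname{Ric}=D-\lambda I$, where $\lambda\in\mathbb R$ and $D$ is a derivation, necessarily symmetric. An algebra that admits a nilsoliton is called an *Einstein nilradical* [L1].

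### Previous results

**Theorem (Jablonski [J1, Corollary 4.3]).** *If $q\ge 8$ and $2\le p\le \frac54q-8$, there are indecomposable non-Einstein nilradicals of type $(p,q)$. Their moduli have dimension at least $\frac18\left[q-\frac45(p+8)-7\right]$.*

His proof identifies Einstein nilradicals with distinguished orbits and applies the orbit-detection theorem of [J2]. It then analyses the moment map equations for two constructions. A separate section of lemmas establishes indecomposability.

I know of no other proof of the whole statement, but there are several related results.

- Will [W] found curves of non-Einstein nilradicals of type $(3,6)$.
- Nikolayevsky [N2] classified the Einstein nilradicals with $p=2$.
- Oscari [O] obtained indecomposable non-Einstein nilradicals, without moduli, for $q\ge21$ and $q-1\le p\le\frac12q^2-\frac52q+9$. He used a case analysis based on the graph criterion of Lauret and Will [LW].
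- Nikolayevsky [N1, Theorem 3] gave a criterion for any algebra with a *nice basis* to be an Einstein nilradical. His proof uses the conjugacy of pre-Einstein derivations and a closed-orbit criterion.

### What is proved here

**Theorem 1.** *Let $q\ge8$ and $2\le p\le\binom{q-3}{2}+2$. There are an integer $d\ge\max\{0,(q-13)/4\}$ and two-step nilpotent Lie algebras $\mathfrak n_t$ of type $(p,q)$, with brackets depending affinely on $t\in(0,\infty)^d$, such that:*

1. *no $\mathfrak n_t$ is an Einstein nilradical;*
2. *every $\mathfrak n_t$ is indecomposable;*
3. *each isomorphism class occurs for only finitely many $t$, and the $\mathfrak n_t$ are pairwise non-isomorphic on a nonempty open set of parameters.*

When $d=0$ the family is a single algebra. Theorem 1 contains Jablonski's theorem, because for $q\ge 8$ and $p\ge2$ we have
$$\binom{q-3}{2}\ge 2(q-3)>\tfrac54q-8,\qquad \tfrac18\left[q-\tfrac45(p+8)-7\right]\le\frac{q-15}{8}\le d .$$
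For $q\ge21$, Oscari's upper limit on $p$ is somewhat larger than ours.

The main contribution is the proof, which occupies Sections 2–4. It has three new ingredients:

- a direct proof, by one Gram–Schmidt orthonormalisation, of the case of Nikolayevsky's criterion that we need;
- an obstruction supported on four generators, which is the same for every type except $(2,9)$;
- a trace argument of a few lines for indecomposability.

The only geometric input is the standard formula for the Ricci operator. Part (3) also uses textbook facts about orbits and semialgebraic sets. Section 5, which is not needed for Theorem 1, shows that the same proof applies to Jablonski's original algebras.

## 2. Coloured graphs and diagonals

Take a finite simple graph with a set $V$ of $q$ vertices. Colour its edges by a set $Z$ of $p$ colours, using every colour, so that edges with a common vertex have different colours. Orient each edge $e$ and give it a constant $c_e\neq0$.

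Let $\mathfrak n$ be the vector space with basis $\mathcal B=V\sqcup Z$. Put
$$[u,v]=-[v,u]=c_ez\qquad\text{for each edge } e=uv \text{ of colour } z,$$
and let all other brackets of basis vectors vanish. This is a two-step nilpotent Lie algebra of type $(p,q)$, and $\mathcal B$ is a nice basis in the sense of [N1].

For functions $h,k\in\mathbb R^{\mathcal B}$ write
$$\Sigma h=\sum_{x\in\mathcal B}h(x),\qquad h\cdot k=\sum_{x\in\mathcal B}h(x)k(x).$$
For an edge $e=uv$ of colour $z$ write
$$\partial h(e)=h(z)-h(u)-h(v).$$
For $X\in\operatorname{End}(\mathfrak n)$, let $\overline X\in\mathbb R^{\mathcal B}$ be the diagonal of its matrix in the basis $\mathcal B$.

If $e=uv$ has colour $z$, then $u$ is the only basis vector whose bracket with $v$ has a $z$-component, and vice versa. Hence:
$$\text{the } z\text{-coefficients of }\ X[u,v],\ [Xu,v],\ [u,Xv]\ \text{ are }\ c_e\overline X(z),\ c_e\overline X(u),\ c_e\overline X(v). \tag{1}$$
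This gives the first of the following two facts, which is well known for nice bases (see [DG, Lemma 2.9]). The second is immediate from the definition of the bracket.
$$X\text{ is a derivation}\ \Rightarrow\ \partial\overline X=0;\qquad\quad \partial h=0\ \Rightarrow\ \operatorname{diag}(h)\text{ is a derivation}. \tag{2}$$

## 3. Two lemmas

For any inner product on a nilpotent Lie algebra, any orthonormal basis $(f_i)$ and any endomorphism $X$, the Ricci operator satisfies
$$\operatorname{tr}(\operatorname{Ric}X)=\frac14\sum_{i,j}\big\langle X[f_i,f_j]-[Xf_i,f_j]-[f_i,Xf_j],\,[f_i,f_j]\big\rangle . \tag{3}$$
See, for example, [N1, Section 2]. In particular, $\operatorname{tr}(\operatorname{Ric}X)=0$ for every derivation $X$.

In both lemmas, $\mathfrak n$ is the algebra of a coloured graph.

**Lemma 2.** *Suppose that a nonzero $a\in\mathbb R^{\mathcal B}$ satisfies*

- (i) $\partial a\ge0$ *on every edge;*
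- (ii) $\Sigma a=0$;
- (iii) $a\cdot h=0$ *whenever* $\partial h=0$.

*Then $\mathfrak n$ admits no nilsoliton.*

*Proof.* Suppose that $\operatorname{Ric}=D-\lambda I$ for some inner product and some derivation $D$. Put $h=\overline D$. By (2), $\partial h=0$ and $\operatorname{diag}(h)$ is a derivation. Applying (3) to the derivations $D$ and $\operatorname{diag}(h)$ gives
$$\operatorname{tr}D^2=\lambda\,\Sigma h=h\cdot h. \tag{4}$$

Order $\mathcal B$ as $e_1,\dots,e_N$ so that the pairs $(h_i,a_i)=(h(e_i),a(e_i))$ are lexicographically non-increasing. Fix $\varepsilon>0$ so small that $h_i+\varepsilon a_i$ is also non-increasing. Apply Gram–Schmidt to $e_1,\dots,e_N$ to obtain an orthonormal basis $f_1,\dots,f_N$.

For $b\in\mathbb R^{\mathcal B}$, define a symmetric operator $S_b$ by $S_bf_i=b_if_i$. The change of basis is triangular, so $\overline{S_b}=b$. By (3),
$$\operatorname{tr}(\operatorname{Ric}S_b)=\frac14\sum_{i,j,k}(b_k-b_i-b_j)\,\langle[f_i,f_j],f_k\rangle^2. \tag{5}$$

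Let $b$ be either $h$ or $h+\varepsilon a$. Then $b$ is non-increasing, and $\partial b\ge0$ by (i). Each $f_i$ is a combination of vectors $e_l$ with $b_l\ge b_i$. Therefore
$$[f_i,f_j]\in\operatorname{span}\{e_k: b_k\ge b_i+b_j\}=\operatorname{span}\{f_k: b_k\ge b_i+b_j\}.$$
The two spans agree because these indices $k$ form an initial segment. So every term of (5) is nonnegative, and
$$\operatorname{tr}(\operatorname{Ric}S_b)\ge0,\quad\text{with equality only if } S_b \text{ is a derivation}. \tag{6}$$

First take $b=h$. By (6) and (4), $\operatorname{tr}(DS_h)\ge\lambda\,\Sigma h=h\cdot h$. Hence
$$\operatorname{tr}\big((D-S_h)^2\big)=2\,h\cdot h-2\operatorname{tr}(DS_h)\le0 .$$
Since $D-S_h$ is symmetric, $D=S_h$.

Now take $b=h+\varepsilon a$. Using $D=S_h$, and then (4), (ii) and (iii), we get
$$\operatorname{tr}(\operatorname{Ric}S_b)=h\cdot b-\lambda\,\Sigma b=0 .$$
By (6), $S_b$ is a derivation, so $\partial b=0$ by (2). Thus $\partial a=0$. Now (iii) gives $a\cdot a=0$, a contradiction. ∎

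The statement of Lemma 2 also follows from [N1, Theorem 3]. Identity (4) is an instance of the trace identity behind the pre-Einstein derivation of [N1]. Inequality (6) is an elementary weight inequality of the kind used in [L2].

Call the coloured graph *linked* if the only functions $h\in\mathbb R^{\mathcal B}$ with $h(u)=h(v)=h(z)$ for every edge $uv$ of colour $z$ are the constants.

**Lemma 3.** *If the coloured graph is linked and has a vertex of degree one, then $\mathfrak n$ is indecomposable.*

*Proof.* Let $P$ be the projection onto one summand of a direct sum of ideals. Then $P[x,y]=[Px,y]=[x,Py]$ for all $x,y$. By (1) and linkedness, $\overline P$ is a constant $\theta$.

Let $v$ have degree one, and let its edge $uv$ have colour $z$. Then $P[u,v]=[Pu,v]\in\mathbb Rz$, so $Pz=\theta z$. As $P$ is a projection, $\theta\in\{0,1\}$. Hence $\operatorname{rank}P=\operatorname{tr}P=\theta\dim\mathfrak n$ is $0$ or $\dim\mathfrak n$. ∎

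## 4. Proof of Theorem 1

### The construction

Assume first that $(p,q)\ne(2,9)$. Write $q=8+4d+r$ with $d\ge0$ and $r\in\{0,2,3,5\}$. This is possible unless $q=9$, in which case take $d=0$ and $r=1$. In all cases $d\ge(q-13)/4$.

Start with the disjoint union of the following graphs, each coloured alternately by $z_1$ and $z_2$:

- a path $x_1x_2x_3x_4$, with edge colours $z_1,z_2,z_1$;
- squares (4-cycles) $Q_0,Q_1,\dots,Q_d$;
- a path with $r$ vertices, absent if $r=0$.

Add $p-2$ further edges that avoid $x_1$ and $x_4$, giving each its own new colour. There is room for them. The other $q-2$ vertices span at most $q-3$ edges so far, which leaves at least
$$\binom{q-2}2-(q-3)=\binom{q-3}2$$
free pairs. If $r=1$, then $p\ge3$, and we let one new edge meet the isolated vertex.

Orient the edges arbitrarily. For $1\le i\le d$, mark one edge of $Q_i$ and give it the constant $t_i>0$. Give every other edge the constant $1$. This defines an algebra $\mathfrak n_t$ of type $(p,q)$, with bracket $\mu_t$.

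On any square $Q_i$ and for any $h\in\mathbb R^{\mathcal B}$, the vertex terms cancel in the alternating sum:
$$\sum_{e\in Q_i\text{ of colour }z_1}\partial h(e)\;-\sum_{e\in Q_i\text{ of colour }z_2}\partial h(e)\;=\;2h(z_1)-2h(z_2). \tag{7}$$

### (1) There is no nilsoliton

Let $a$ take the values $1,-1,-1,1$ at $x_1,x_2,x_3,x_4$ and vanish on the rest of $\mathcal B$. Clearly $\Sigma a=0$.

We have $\partial a=0$ on $x_1x_2$ and on $x_3x_4$. Every other edge avoids $x_1$ and $x_4$, so $\partial a\ge0$ there.

If $\partial h=0$, then (7) gives $h(z_1)=h(z_2)$. Hence
$$\begin{aligned}a\cdot h&=\big(h(x_1)+h(x_2)\big)-2\big(h(x_2)+h(x_3)\big)+\big(h(x_3)+h(x_4)\big)\\&=2h(z_1)-2h(z_2)=0 .\end{aligned}$$
So Lemma 2 applies.

### (2) Indecomposability

The colours $z_1$ and $z_2$ meet at $x_2$. Every vertex lies on an edge of one of these two colours, except for one vertex when $r=1$, which is joined to the others by a new edge. Every new colour occurs on an edge. So the graph is linked. The vertex $x_1$ has degree one, and Lemma 3 applies.

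### (3) Moduli

An isomorphism class of brackets is an orbit $\mathcal O$ of the general linear group, and so an immersed submanifold of the space of skew-symmetric bilinear maps. If $\mu_t\in\mathcal O$, the tangent vectors to $\mathcal O$ at $\mu_t$ are the maps
$$\nu=X\mu_t(\cdot,\cdot)-\mu_t(X\cdot,\cdot)-\mu_t(\cdot,X\cdot),\qquad X\in\operatorname{End}(\mathfrak n_t).$$
By (1), the coefficient of $\nu$ at an edge $e$ is $c_e\,\partial\overline X(e)$.

Let $L$ be the span of the $d$ directions $d\mu_t/dt_i$, and suppose that $\nu\in L$. Then $\partial\overline X$ vanishes on all unmarked edges. Identity (7) for $Q_0$ gives $\overline X(z_1)=\overline X(z_2)$. Identity (7) for $Q_i$ then shows that $\partial\overline X$ also vanishes on the marked edge of $Q_i$. Hence $\nu=0$.

It follows that projection modulo $L$, restricted to the manifold $\mathcal O$, has injective differential at $\mu_t$. It is therefore injective near $\mu_t$. The whole family lies in one fibre of this projection, so the family meets $\mathcal O$ in a discrete subset of that manifold. Thus $\{t:\mu_t\in\mathcal O\}$ is countable.

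To finish we use three standard facts [vdD, Chapters 2–4]:

- sets defined from real polynomial equations and inequalities by Boolean operations and quantifiers are semialgebraic;
- countable semialgebraic sets are finite;
- semialgebraic maps with finite fibres preserve dimension.

By the first fact, the relation $\mathfrak n_s\cong\mathfrak n_t$ is semialgebraic. By the second, its classes are finite. Send each $t$ to the lexicographically least member of its class. By the third fact, the image of this map has dimension $d$, so it contains a nonempty open subset of $\mathbb R^d$. On that subset the algebras are pairwise non-isomorphic.

### The type $(2,9)$

Here one algebra suffices. Take a path with five vertices and two isolated edges:
$$[v_1,v_2]=[v_3,v_4]=[v_6,v_7]=[v_8,v_9]=z_1,\qquad [v_2,v_3]=[v_4,v_5]=z_2 .$$
The graph is linked and $v_1$ has degree one, so the algebra is indecomposable.

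On the basis $(v_1,\dots,v_9;z_1,z_2)$ put
$$a=(1,3,-7,-7,2,2,2,2,2;\,4,-4).$$
Then $\Sigma a=0$. On the edges $12,23,34,45,67,89$, the values of $\partial a$ are $0,0,18,1,0,0$. For every $h$,
$$a\cdot h=-\partial h(12)-2\,\partial h(23)+9\,\partial h(34)-2\,\partial h(45)-2\,\partial h(67)-2\,\partial h(89).$$
So Lemma 2 applies. This completes the proof of Theorem 1. ∎

## 5. The same proof for Jablonski's examples

The use of four-dimensional blocks to carry parameters, our squares, is taken from [J1]. We now show that our argument also covers the particular algebras of [J1, Theorems 3.2, 4.1 and 4.2].

For a skew-symmetric matrix $M$, write $Mz$ for the bracket $(x,y)\mapsto(x^TMy)z$. Let $n\ge1$, $k\ge2n$ and $2\le j\le6$. The generators of Jablonski's algebras split into mutually commuting subspaces, with the following brackets:

- $Jz_1$ on $K=\mathbb R^{2k}$;
- $t_iB_1z_1+B_2z_2$ on $U_i=\mathbb R^4$, for $1\le i<n$, where $t_i\ne0$;
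- $B_1z_1+\dots+B_jz_j$ on $U_n=\mathbb R^4$;
- optionally, $[w_0,w_1]=z_1$ and $[w_0,w_2]=z_2$ on a copy of $\mathbb R^3$;
- if $j\ge3$, brackets $M_1z_j+\sum_{l\ge2}M_lz'_l$ on any number of further spaces $W$, each with its own new central vectors $z'_l$.

The matrices on each subspace are nonzero and mutually orthogonal. The matrices $J^2$, $B_l^2$, $M_1^2$ and $\sum_{l\ge2}M_l^2$ are scalar, and the $M_l$ on a given $W$ have equal norms.

Partition the basis into *blocks*: the bases of $K$, of each $U_i$ and of each $W$; the set of $z_l'$ belonging to each $W$; and singletons for the rest. Use only functions that are constant on blocks, and let $\overline X$ now be the diagonal of $X$ averaged over each block.

Call each summand of the brackets above an *edge*, counting $\sum_{l\ge2}M_lz_l'$ as a single edge. The two edges at $w_0$ are treated as before. Any other edge has the form $\mu_e=\sum_{z\in Y}A_zz$, and maps $U\times U$ to the span of $Y$ for some blocks $U$ and $Y$. Put $\partial h(e)=h(Y)-2h(U)$.

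Let $\mu$ be the full bracket. In the standard inner product on bilinear maps,
$$\langle X\mu,\mu_e\rangle=|\mu_e|^2\,\overline X(Y),\qquad \langle\mu(X\cdot,\cdot),\mu_e\rangle=\langle\mu(\cdot,X\cdot),\mu_e\rangle=|\mu_e|^2\,\overline X(U).$$
The first identity holds by orthogonality and equality of norms. The second holds because $U$ commutes with the other blocks and $\sum_{z\in Y}A_zA_z^T$ is scalar.

These identities replace (1). Hence (2) and Lemma 2 hold with the same proofs. Lemma 3 gives indecomposability, with a basis vector of $K$ in place of the vertex of degree one. The moduli argument gives $n-1$ parameters, with $U_n$ in place of $Q_0$: on each $U_i$, the values of $\partial h$ on the first two edges differ by $h(z_1)-h(z_2)$, and this replaces (7).

Finally, put
$$a(K)=2n,\qquad a(U_i)=-k,\qquad a(z_1)=a(w_1)=2k,\qquad a(z_2)=a(w_2)=-2k,$$
and $a=0$ elsewhere, omitting the $w_i$ if they are absent. Then $\Sigma a=0$. Every value of $\partial a$ is one of $2k-4n$, $4k$, $2k$ and $0$, so $\partial a\ge 0$. If $\partial h=0$, then $h(K)=h(U_i)$, $h(z_1)=h(z_2)$ and $h(w_1)=h(w_2)$, so $a\cdot h=0$. By Lemma 2, none of these algebras is an Einstein nilradical.
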